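\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sobolev density on Gromov hyperbolic domains]
{A short proof of the density theorem for Sobolev spaces on Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koskela, Rajala and Zhang that $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$, $1\le p<\infty$, for every bounded Gromov hyperbolic domain $\Omega\subset\mathbb R^n$, and that $C^\infty(\mathbb R^n)$ is dense if $\Omega$ is in addition Jordan or quasiconvex. All the approximations come from one formula, an infimum of line integrals. The geometry that is needed is derived directly from the thinness of geodesic triangles.
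\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a domain $\Omega\subset\mathbb R^n$, $n\ge2$, and $1\le p\le\infty$, let $W^{1,p}(\Omega)$ be the space of those $u\in L^p(\Omega)$ whose weak gradient $\nabla u$ is also in $L^p(\Omega)$, normed by
$$\|u\|_{W^{1,p}(\Omega)}=\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}.$$

When $p<\infty$, the Meyers--Serrin theorem \cite{MS} says that $C^\infty(\Omega)\cap W^{1,p}(\Omega)$ is dense in this space. Whether the approximating functions can have bounded gradients, or be smooth across the boundary, depends on the domain. Lewis \cite{L} obtained global smooth approximation on planar Jordan domains for $p>1$. Koskela and Zhang \cite{KZ} included $p=1$, and showed that $W^{1,\infty}(\Omega)$ is dense for all bounded simply connected planar domains. Koskela, Rajala and Zhang \cite{KRZ} then found a sufficient condition that works in every dimension. It involves the following notions.

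\begin{defn}
Let $\Omega\subsetneq\mathbb R^n$ be a domain and put $d(x)=\dist(x,\partial\Omega)$. The quasihyperbolic metric of $\Omega$ is
$$k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{d},$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. Minimizers are called geodesics. We say that $\Omega$ is $\delta$-Gromov hyperbolic if each side of each geodesic triangle lies within $k$-distance $\delta$ of the union of the other two sides.
\end{defn}

A bounded domain is \emph{Jordan} if its boundary is homeomorphic to $S^{n-1}$. It is \emph{quasiconvex} if, for some constant $C$, all $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C|x-y|$. Our purpose is to give a simpler proof of the main result of \cite{KRZ}.

\begin{thm}[{\cite[Theorem 1.3]{KRZ}}]\label{main}
Let $\Omega\subset\mathbb R^n$ be a bounded $\delta$-Gromov hyperbolic domain and let $1\le p<\infty$. Then $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$. If in addition $\Omega$ is Jordan or quasiconvex, then $C^\infty(\mathbb R^n)$ is dense in $W^{1,p}(\Omega)$.
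\end{thm}

The proof in \cite{KRZ} starts from the ball-separation and Gehring--Hayman conditions of \cite{BHK,BB}. It builds a core of $\Omega$ by an iterative pruning, splits the remainder into two families of pieces with controlled overlaps, and glues averages with a partition of unity. For Jordan domains the construction is then repeated in larger Lipschitz domains. Decompositions of this kind also underlie the higher order results in \cite{NRS,N} and the metric space version in \cite{K}.

We do not construct a core or a partition of unity. After a preliminary smoothing of $u$, we take an arbitrary compact set $K\subset\Omega$ and extend $u|_K$ by
$$w\mapsto\inf\Big\{u(x)+\int_\gamma g_K\,ds\colon x\in K,\ \gamma\text{ joins $x$ to $w$}\Big\}.$$
Here $g_K$ is a finite partial sum of a single series $g=\sum_Q c_Q\chi_{B_Q}\in L^p$, where the $B_Q$ are balls around the Whitney cubes. Hyperbolicity guarantees that this function equals $u$ on $K$. Its gradient is bounded and is dominated by $g$, so it converges to $u$ as $K$ exhausts $\Omega$. To get global smooth functions, we only have to let the curves leave $\Omega$ slightly.

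The individual tools have earlier sources. Infima of line integrals are a standard device in analysis on metric spaces; the closest use known to us is the extension from compact sets in the work of Eriksson-Bique \cite{E} and of Eriksson-Bique and Poggi-Corradini \cite{EP}. The two estimates in Corollary~\ref{sep} are weak forms of ball separation \cite{BHK} and of the diameter version of the Gehring--Hayman inequality \cite{N,ZRG}. We prove both at once by a length--volume argument in the spirit of \cite{BHK,BB,KLM}, using shadows of Whitney cubes much as in \cite{JS}. Thus neither these results nor the uniformization theory of \cite{BHK} are assumed.

Section 2 contains the geometric lemmas, and Theorem~\ref{main} is proved in Section 3.

We write $C(\cdot)$ for a positive constant that depends only on the listed parameters and may change from line to line. The symbols $\dist$, $\diam$ and $B(x,r)$ refer to the Euclidean metric, $|A|$ is the Lebesgue measure of $A$, and $\chi_A$ is its characteristic function. Curves need not be rectifiable unless we say so.

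\section{Geometry of the domain}

From now on $\Omega$ is a bounded $\delta$-Gromov hyperbolic domain, and we may assume that $\delta>0$. The metric $k$ induces the Euclidean topology, and any two points are joined by a geodesic; see \cite[Proposition 2.8]{BHK}. For each pair $x,y\in\Omega$ we fix one geodesic $\Gamma_{x,y}=\Gamma_{y,x}$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{log}
|\log d(x)-\log d(y)|\le k(x,y).
\end{equation}

Let $\mathcal W$ be a Whitney decomposition of $\Omega$ \cite[Chapter VI]{S}. This is a family of closed cubes with disjoint interiors and union $\Omega$ such that $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. Hence
\begin{equation}\label{whitney}
\diam Q\le d(x)\le5\diam Q\quad\text{and}\quad k(x,y)\le1\qquad\text{for }x,y\in Q\in\mathcal W.
\end{equation}
For each $r>0$, only finitely many cubes of $\mathcal W$ have diameter at least $r$.

\subsection{Geodesics and arbitrary curves}

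We begin with the usual chain inequality from the construction of visual metrics; compare \cite[Chapter 7]{GH}.

\begin{lem}\label{chain}
Let $z\in\Omega$ and $\epsilon=(\log2)/(2\delta)$, and put $\rho(a,b)=\exp(-\epsilon\,k(z,\Gamma_{a,b}))$. Then for all $m\ge1$ and $a_0,\dots,a_m\in\Omega$,
$$\rho(a_0,a_m)\le2\sum_{i=1}^m\rho(a_{i-1},a_i).$$
\end{lem}

\begin{proof}
Thinness of triangles gives $\rho(a,c)\le\sqrt2\max\{\rho(a,b),\rho(b,c)\}$. We use induction on $m$, the case $m=1$ being trivial. Let $S$ be the sum, and let $j$ be the first index at which the partial sum exceeds $S/2$. The terms with $i<j$ add up to at most $S/2$, and so do those with $i>j$. By induction, $\rho(a_0,a_{j-1})\le S$ if $j>1$, and $\rho(a_j,a_m)\le S$ if $j<m$. Also $\rho(a_{j-1},a_j)\le S$. At most two applications of the first inequality now give $\rho(a_0,a_m)\le2S$.
\end{proof}

The key lemma says that a thick annulus centered on $\partial\Omega$ cannot separate a curve from a point of the geodesic with the same endpoints.

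\begin{lem}\label{annulus}
There is $\Lambda=\Lambda(n,\delta)\ge1$ with the following property. If a curve $\gamma\subset\Omega$ joins $x$ to $y$, and if $z\in\Gamma_{x,y}$ and $c\in\partial\Omega$, then some $a\in\gamma$ satisfies
$$\Lambda^{-1}|z-c|\le|a-c|\le\Lambda|z-c|.$$
\end{lem}

\begin{proof}
After a similarity we have $c=0$ and $|z|=1$. Suppose that $L\ge1$ and that $\gamma$ misses the annulus $A=\{e^{-L}<|w|<e^L\}$. It suffices to show that $L\le C(n,\delta)$.

Take $\epsilon$ and $\rho$ from Lemma~\ref{chain} and put $\alpha=\epsilon/n$. Call a point $w\in A\cap\Omega$ \emph{heavy} if
\begin{equation}\label{heavy}
\frac{d(w)}{|w|}\ge\alpha L\,e^{-\alpha k(z,w)}.
\end{equation}
For every $a\in\gamma$ the geodesic $\Gamma_{z,a}$ contains a heavy point. Indeed, it runs from the unit sphere to the complement of $A$, and along it $ds=d(w)\,dt$ with $t=k(z,w)$. If it had no heavy point, we would get
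$$L\le\int_{\Gamma_{z,a}\cap A}\frac{ds}{|w|}\le\int_0^{k(z,a)}\alpha L\,e^{-\alpha t}\,dt<L.$$

In each Whitney cube $Q$ that contains heavy points, choose one such point $w_Q$, and define the \emph{shadow}
$$S_Q=\{a\in\Omega\colon k(z,w_Q)+k(w_Q,a)<k(z,a)+3\}.$$
If $\Gamma_{z,a}$ meets $Q$, then $a\in S_Q$ by \eqref{whitney}. Thus the shadows form an open cover of $\gamma$. For $a,b\in S_Q$ and $w\in\Gamma_{a,b}$, the triangle inequality gives
$$2k(z,w)\ge k(z,a)+k(z,b)-k(a,b)>2k(z,w_Q)-6.$$
Moreover $|w_Q|/2\le|w|\le2|w_Q|$ for all $w\in Q$, because $\diam Q\le\dist(Q,0)$. Hence \eqref{heavy} and \eqref{whitney} yield, for $a,b\in S_Q$,
\begin{equation}\label{shadow}
\rho(a,b)\le e^{3\epsilon}e^{-\epsilon k(z,w_Q)}\le\frac{e^{3\epsilon}}{(\alpha L)^n}\Big(\frac{d(w_Q)}{|w_Q|}\Big)^n\le\frac{C(n,\delta)}{L^n}\int_Q\frac{dw}{|w|^n},
\end{equation}
and $Q$ lies in $A'=\{e^{-L}/2<|w|<2e^L\}$.

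Since $\gamma$ is connected, there are points $x=a_0,\dots,a_m=y$ and cubes $Q_1,\dots,Q_m$ with $a_{i-1},a_i\in S_{Q_i}$. In a shortest such chain the cubes are distinct. As $z\in\Gamma_{x,y}$, Lemma~\ref{chain} and \eqref{shadow} give
$$1=\rho(x,y)\le\frac{C(n,\delta)}{L^n}\int_{A'}\frac{dw}{|w|^n}\le C(n,\delta)L^{1-n}.$$
This bounds $L$, since $n\ge2$.
\end{proof}

\begin{cor}\label{sep}
If a curve $\gamma\subset\Omega$ joins $x$ to $y$ and $z\in\Gamma_{x,y}$, then
$$\dist(z,\gamma)\le2\Lambda\,d(z)\qquad\text{and}\qquad d(z)\le\Lambda\big(d(x)+\diam\gamma\big).$$
\end{cor}

\begin{proof}
For the first estimate, apply Lemma~\ref{annulus} with $c$ a boundary point nearest to $z$. For the second, let $c$ be a boundary point nearest to $x$, and note that $d(z)\le|z-c|\le\Lambda|a-c|$.
\end{proof}

\subsection{Curves near the domain}

The Jordan and quasiconvexity assumptions enter only through the next lemma.

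\begin{lem}\label{push}
Suppose that $\Omega$ is Jordan or quasiconvex, and let $r>0$. Then there is a domain $G\supset\overline\Omega$ such that
\begin{equation}\label{near}
\parbox{0.8\textwidth}{for every curve $\gamma\subset G$ with endpoints in $\Omega$ there is a curve $\gamma'\subset\Omega$ with the same endpoints, each point of which is within distance $r$ of $\gamma$.}
\end{equation}
\end{lem}

\begin{proof}
In both cases $\Omega$ is uniformly locally connected. In particular, there is $0<\eta<r/2$ such that any two points of $\Omega$ at distance less than $3\eta$ are joined in $\Omega$ by a curve of diameter at most $r/2$. This is obvious for quasiconvex domains and classical for Jordan domains \cite[Chapter II]{W}.\footnote{Here is the standard argument, in $S^n=\mathbb R^n\cup\{\infty\}$. Let $B$ be a ball centered at $b\in\partial\Omega$. Choose a closed topological $(n-1)$-disk $F\subset\partial\Omega\setminus\{b\}$ with $\partial\Omega\setminus F\subset B$. The open sets $U=S^n\setminus\partial\Omega$ and $V=B\setminus F$ have union $S^n\setminus F$, and $H_1(S^n\setminus F)=0$ by \cite[Proposition 2B.1]{H}. By the Mayer--Vietoris sequence, two points of $U\cap V=B\setminus\partial\Omega$ that can be joined both in $U$ and in $V$ can be joined in $U\cap V$. Hence any two points of $\Omega$ close enough to $b$ are joined in $\Omega\cap B$. Compactness of $\overline\Omega$ gives the uniformity.}

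Let $G=\{w\colon\dist(w,\Omega)<\eta\}$. Given $\gamma$, choose points $a_0,\dots,a_m$ along it, from one endpoint to the other, with $|a_i-a_{i-1}|<\eta$. Choose $b_i\in\Omega$ with $|a_i-b_i|<\eta$, taking $b_0=a_0$ and $b_m=a_m$. Joining each $b_{i-1}$ to $b_i$ by a curve in $\Omega$ of diameter at most $r/2$ produces $\gamma'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We need two analytic lemmas, neither of which uses hyperbolicity. The first is proved by mollification with a variable radius, a technique for which we refer to \cite{Bu}.

\begin{lem}\label{smooth}
The bounded, locally Lipschitz functions $u$ on $\Omega$ that satisfy
\begin{equation}\label{sum}
\sum_{Q\in\mathcal W}\lambda_Q^p|Q|<\infty,\qquad\text{where }\lambda_Q=\|\nabla u\|_{L^\infty(Q)},
\end{equation}
form a dense subset of $W^{1,p}(\Omega)$.
\end{lem}

\begin{proof}
For $0<\theta\le1/2$ and $f\in L^p(\Omega)$, let $f_\theta(x)$ be the mean of $f$ over $B(x,\theta d(x))$. If $y$ lies in this ball, then $d(x)\ge2d(y)/3$ and $|x-y|<2\theta d(y)$. So Jensen's inequality and Fubini's theorem give $\int_\Omega|f_\theta|^p\le3^n\int_\Omega|f|^p$. It follows that $f_\theta\to f$ in $L^p(\Omega)$ as $\theta\to0$, since this is clear for $f\in C_c(\Omega)$.

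By the Meyers--Serrin theorem and a smooth truncation, it suffices to approximate a bounded smooth function $f\in W^{1,p}(\Omega)$. Since $f_\theta(x)$ is the mean of $f(x+\theta d(x)\xi)$ over $\xi\in B(0,1)$, the function $f_\theta$ is bounded and locally Lipschitz. The chain rule and $|\nabla d|\le1$ give
$$|\nabla f_\theta-(\nabla f)_\theta|\le\theta\,|\nabla f|_\theta\quad\text{a.e.}$$
Therefore $f_\theta\to f$ in $W^{1,p}(\Omega)$. With $Q^*=\bigcup_{x\in Q}B(x,d(x)/2)$, the same estimate and Jensen's inequality show that
$$\|\nabla f_\theta\|^p_{L^\infty(Q)}|Q|\le C(n,p,\theta)\int_{Q^*}|\nabla f|^p.$$
The sets $Q^*$ have bounded overlap, because $y\in Q^*$ implies that $\diam Q$ is comparable to $d(y)$ and $\dist(y,Q)\le d(y)$. Thus $u=f_\theta$ satisfies \eqref{sum}.
\end{proof}

The second lemma is a well-known estimate, found for instance in Bojarski's paper \cite{Bo}. Let $x_Q$ be the center of $Q$, and put
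$$B_Q=B(x_Q,\,13\Lambda\diam Q).$$

\begin{lem}\label{dilate}
If $\lambda_Q\ge0$ and $\sum_Q\lambda_Q^p|Q|<\infty$, then $\sum_Q\lambda_Q\chi_{B_Q}\in L^p(\mathbb R^n)$.
\end{lem}

\begin{proof}
Let $q\in(1,\infty]$ be the conjugate exponent of $p$. The uncentered Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^q(\mathbb R^n)$. For $0\le\phi\in L^q(\mathbb R^n)$ we thus have
$$\sum_Q\lambda_Q\int_{B_Q}\phi\le C(n,\Lambda)\sum_Q\lambda_Q\int_Q\mathcal M\phi\le C(n,p,\Lambda)\Big(\sum_Q\lambda_Q^p|Q|\Big)^{1/p}\|\phi\|_{L^q(\mathbb R^n)}.$$
The claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to approximate a function $u$ as in Lemma~\ref{smooth}. Let $M=\sup_\Omega|u|$, and note that $u$ is $\lambda_Q$-Lipschitz on each $Q\in\mathcal W$. By Lemma~\ref{dilate},
$$g=7\Lambda\sum_{Q\in\mathcal W}\lambda_Q\chi_{B_Q}\in L^p(\mathbb R^n).$$

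Fix a non-empty compact set $K\subset\Omega$. Its $k$-diameter is finite. So by \eqref{log} and \eqref{whitney} there is $r>0$ such that $\diam Q\ge r$ whenever $Q\in\mathcal W$ meets a geodesic $\Gamma_{x,y}$ or a ball $B(x,d(x)/2)$ with $x,y\in K$. In particular $d\ge r$ on $K$. Define
$$g_K=7\Lambda\sum_{\diam Q\ge r}\lambda_Q\chi_{B_Q}.$$
This is a finite sum, so $g_K$ is bounded, and $g_K\le g$. If $\Omega$ is Jordan or quasiconvex, let $G$ be the domain of Lemma~\ref{push}. Otherwise let $G=\Omega$. In either case \eqref{near} holds.

\medskip
\noindent\textbf{Step 1: An estimate along curves.}
We claim that
\begin{equation}\label{curve}
|u(x)-u(y)|\le\int_\gamma g_K\,ds
\end{equation}
for all $x,y\in K$ and every rectifiable curve $\gamma\subset G$ joining them.

If $\diam\gamma<d(x)/2$, then $\gamma\subset B(x,d(x)/2)$. At each $w\in\gamma$ the pointwise Lipschitz constant of $u$ is at most $\max_{Q\ni w}\lambda_Q\le g_K(w)$, and \eqref{curve} follows.

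Now assume that $\diam\gamma\ge d(x)/2$, so that $r\le d(x)\le2\diam\gamma$. Let $Q\in\mathcal W$ contain a point $z\in\Gamma_{x,y}$; then $r\le\diam Q$. Corollary~\ref{sep}, applied to the curve $\gamma'$ of \eqref{near}, and \eqref{whitney} give
\begin{gather*}
\dist(x_Q,\gamma)\le\diam Q+2\Lambda\,d(z)+r\le12\Lambda\diam Q,\\
\diam Q\le d(z)\le\Lambda\big(d(x)+\diam\gamma+2r\big)\le7\Lambda\diam\gamma.
\end{gather*}
If $\gamma$ leaves $B_Q$, then the first line shows that it has length at least $\diam Q$ inside $B_Q$. If $\gamma\subset B_Q$, then the second line shows that its length is at least $\diam Q/(7\Lambda)$. In both cases
$$\diam Q\le7\Lambda\int_\gamma\chi_{B_Q}\,ds.$$
The interval $u(\Gamma_{x,y})$ is covered by the intervals $u(Q)$ with $Q\cap\Gamma_{x,y}\ne\emptyset$. Hence
$$|u(x)-u(y)|\le\sum_{Q\cap\Gamma_{x,y}\ne\emptyset}\lambda_Q\diam Q\le\int_\gamma g_K\,ds,$$
which proves \eqref{curve}.

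\medskip
\noindent\textbf{Step 2: The approximating function.}
For $w\in G$ set
$$v(w)=\min\Big\{M,\ \inf_{x,\gamma}\Big(u(x)+\int_\gamma g_K\,ds\Big)\Big\},$$
where $x\in K$ and $\gamma\subset G$ is a rectifiable, possibly constant, curve from $x$ to $w$. Then $|v|\le M$, and $v=u$ on $K$ by \eqref{curve}. If $I\subset G$ is a line segment with endpoints $w$ and $w'$, then appending $I$ to competing curves shows that
$$|v(w)-v(w')|\le\int_Ig_K\,ds.$$
Since $g_K$ is bounded, and is locally constant off finitely many spheres, $v$ is locally Lipschitz with $|\nabla v|\le g_K$ a.e. Thus $v\in W^{1,\infty}(G)$. As $\nabla v=\nabla u$ a.e.\ on $K$, we obtain
$$\|u-v\|_{W^{1,p}(\Omega)}\le2M|\Omega\setminus K|^{1/p}+\big\||\nabla u|+g\big\|_{L^p(\Omega\setminus K)}.$$
Neither $M$ nor $g$ depends on $K$. So for $K=\{x\in\Omega\colon d(x)\ge1/j\}$ the right-hand side tends to $0$ as $j\to\infty$. This proves that $W^{1,\infty}(\Omega)$ is dense.

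If $\Omega$ is Jordan or quasiconvex, then $G$ contains the compact set $\overline\Omega$. The standard mollifications of $v\chi_G$ then belong to $C^\infty(\mathbb R^n)$ and converge to $v$ in $W^{1,p}(\Omega)$. Hence $C^\infty(\mathbb R^n)$ is dense as well.
\end{proof}

\end{document}
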